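\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\F}{\mathcal{F}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\abs}[1]{{\left|#1\right|}}
\newcommand{\mean}[2]{\operatorname{E}_{#1}\left[#2\right]}
\newcommand{\front}[2]{\operatorname{front}\left(#1,#2\right)}

\title{Safe Projections of Binary Data Sets: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Itemset frequencies bound the frequency of a boolean query, and discarding
attributes may weaken the bounds. Tatti proved that a set of attributes is
safe to project onto exactly when each of its frontiers in the dependency
graph is one of the given itemsets. His proof of necessity compares three
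linear programs and ends with a case analysis of binomial sums.

We give a short, self-contained proof of this characterisation. For necessity
we let every discarded attribute equal the conjunction of an offending
frontier, after which there is nothing to optimise and no sum to evaluate.
For sufficiency we show that the maximum entropy distribution in the original
argument can be replaced by any feasible distribution.

The proof also shows that every unsafe projection is exposed by a single
conjunctive query.
\end{abstract}

\section{Introduction}

Suppose that a binary data set is hidden from us, and that we are told only
the frequencies of some of its itemsets. We want to know how often a given
boolean formula can be true in the data. The sharpest bounds come from a
linear program with one variable for each possible
row~\cite{hailperin,nilsson,bykowski}, so each attribute that we discard
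halves the number of variables. However, an attribute that is absent from the
formula may still carry information about it. The following example shows how
this happens, and it contains the main idea of this paper.

\begin{example}
\label{ex:and}
Let the attributes be $a$, $b$, and $c$, and take the data set
\[
D=\set{(0,0,0),\,(0,0,1),\,(0,1,0),\,(1,1,1)},
\]
in which $a=b\land c$. We are told that $\theta_b=\theta_c=\frac12$ and that
$\theta_a=\theta_{ab}=\theta_{ac}=\frac14$. Since $\theta_{ab}=\theta_a$, in
\emph{every} data set with these frequencies $a$ implies $b$. Likewise $a$
implies $c$. So the frequency of $b\land c$ is at least $\frac14$. Once $a$ is
discarded, only $\theta_b$ and $\theta_c$ remain. These are matched by the data
set $\set{(0,1),(1,0)}$, in which $b\land c$ is never true.
\end{example}

Tatti~\cite{tatti} calls a set of attributes safe if projecting onto it never
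loses information in this way. His main result, Theorems~1 and~2
of~\cite{tatti}, characterises the safe sets by a condition on a graph. We
prove this result again, in full generality.

The only earlier proof that we know of is the original one, and most of its
work goes into showing that the condition is necessary. It passes to a minimal
missing itemset and a single discarded attribute of frequency $\frac12$. It
then symmetrises the extensions of three distributions, sets up a linear
program for each, and determines the unique optimum of one of them. Finally it
shows that the three optimal values cannot coincide, by refuting binomial
identities separately for itemsets of odd and even size.

We keep two ideas from that proof: the use of a parity distribution, and the
copying of one bit along the paths of the graph. What we change is the bit. In
the optimum computed in~\cite{tatti} it is a majority vote. We use a
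conjunction, as in Example~\ref{ex:and}, and all the steps listed in the
previous paragraph become unnecessary. For sufficiency the change is smaller.
We use the same gluing of distributions as~\cite{tatti}, a classical
construction~\cite{vorobev}, but we need neither the maximum entropy
distribution nor its factorisation.

Section~\ref{sec:prel} fixes the notation and Section~\ref{sec:safe} states
the characterisation. Sections~\ref{sec:construct} and~\ref{sec:freqs} draw
consequences for minimal safe sets and for boolean queries, and discuss
related work. Section~\ref{sec:concl} concludes. The theorems are proved in
the Appendix, where Sections~\ref{app:suf} and~\ref{app:nec} contain the whole
proof of the characterisation.

\section{Preliminaries}
\label{sec:prel}

We follow the terminology of~\cite{tatti}. Let $A$ be a set of $K$ attributes,
or \emph{items}, and let $X=(X_a)_{a\in A}$ be a random binary vector. For an
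\emph{itemset} $U\subseteq A$ we write $X_U$ for the restriction of $X$ to $U$,
and we put $S_U=\prod_{a\in U}X_a$. The \emph{frequency} of $U$ under a
distribution $p$ is $\mean{p}{S_U}$. We abbreviate $\set{u}$ to $u$ and
$\set{u,v}$ to $uv$. A distribution on $U$ means a distribution on
$\set{0,1}^U$.

Throughout, $\F$ is an \emph{antimonotonic} family of itemsets: it contains
$\emptyset$ and is closed under taking subsets. A distribution $p$ on $A$
\emph{satisfies} a vector $\theta=(\theta_U)_{U\in\F}$ if
$\mean{p}{S_U}=\theta_U$ for all $U\in\F$. As in~\cite{tatti},
\emph{frequencies for} $\F$ are understood to be consistent, meaning that at
least one distribution satisfies them.

For $C\subseteq A$, let $\F_C$ consist of the members of $\F$ contained in $C$,
let $\theta_C$ be the restriction of $\theta$ to $\F_C$, and let $p_C$ be the
marginal of $p$ on $C$. (On $\theta$, the subscripts $C$ and $C_1$ always
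denote such a restriction.) We call $p$ an \emph{extension} of $p_C$.

If $V\in\F$, then the frequencies of the subsets of $V$ determine the marginal
on $V$. Indeed, for $T\subseteq V$ the probability that $X_V$ has its ones
exactly in $T$ is
\begin{equation}
\label{eq:ie}
\operatorname{E}\Bigl[\,\prod_{a\in T}X_a\prod_{a\in V-T}(1-X_a)\Bigr]
=\sum_{T\subseteq U\subseteq V}(-1)^{\abs{U-T}}\,\theta_U .
\end{equation}

\section{Safe Projection}
\label{sec:safe}

This section recalls the notions of safeness and frontier and states the two
halves of the characterisation.

\begin{definition}[\cite{tatti}]
Let $\theta$ be frequencies for $\F$. A set $C\subseteq A$ is
$\theta$-\emph{safe} if each distribution on $C$ that satisfies $\theta_C$ has
an extension to $A$ that satisfies $\theta$. It is \emph{safe} if this holds
for every choice of frequencies.
\end{definition}

The \emph{dependency graph} $G$ has the vertex set $A$, and distinct items $u$
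and $v$ are adjacent when $uv\in\F$. For $x\notin C$, a \emph{path from $x$ to
$C$} is a path in $G$ that starts at $x$ and meets $C$ in its last item only.
The last items of these paths form the \emph{frontier} $\front{x}{C}$.
Equivalently, the frontier is the set of items of $C$ adjacent to the connected
component of $x$ in $G-C$.

\begin{theorem}
\label{thr:suf}
If $\front{x}{C}\in\F$ for every $x\notin C$, then $C$ is safe.
\end{theorem}

The reason is that a component of $G-C$ shares itemsets only with its frontier,
whose distribution is fixed by Eq.~\ref{eq:ie}. So the component can be taken
from any one solution and attached to any solution on $C$.

We state the converse together with an explicit witness.

\begin{theorem}
\label{thr:nec}
Let $x\notin C$ and suppose that $Y=\front{x}{C}$ is not in $\F$. Then there
are frequencies $\theta$ for $\F$ and a distribution $q$ on $C$ satisfying
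$\theta_C$ such that
\[
\mean{q}{S_Y}=0,\qquad\text{whereas}\qquad
\mean{p}{S_Y}\geq 2^{-\abs{Y}}\quad\text{for every $p$ satisfying $\theta$.}
\]
In particular, no extension of $q$ satisfies $\theta$, and $C$ is not
$\theta$-safe.
\end{theorem}

Thus $C$ is safe if and only if all its frontiers belong to $\F$. The next
example runs the proof of Theorem~\ref{thr:nec} on a case with longer paths and
a larger frontier than in Example~\ref{ex:and}.

\begin{example}
\label{ex:parity}
Let the maximal itemsets of $\F$ be $ab$, $ac$, $bc$, $ad$, $de$, $be$, and
$ce$, and let $C=\set{a,b,c}$. Then $\front{d}{C}=abc\notin\F$. Let $a$, $b$,
and $c$ be independent fair bits and put $d=e=a\land b\land c$. Every member of
$\F$ that contains $d$ or $e$ gets the frequency $\frac18$. These frequencies
force the implications $d\Rightarrow a$, $d\Rightarrow e$, $e\Rightarrow b$,
and $e\Rightarrow c$, so $abc$ has frequency at least $\frac18$. Inside $C$ we
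know only that single items have frequency $\frac12$ and pairs have frequency
$\frac14$. This is also true of the data set
\[
\set{(0,1,1),\,(1,0,1),\,(1,1,0),\,(0,0,0)},
\]
in which $abc$ does not occur.
\end{example}

The original proof of sufficiency has a by-product concerning maximum
entropy~\cite[Theorem~5]{tatti}. It follows from our version as well.

\begin{theorem}
\label{thr:me}
Let $C$ be safe and let $\theta$ be frequencies for $\F$. If $r$ has the
largest entropy among the distributions on $A$ satisfying $\theta$, then $r_C$
has the largest entropy among the distributions on $C$ satisfying $\theta_C$.
\end{theorem}

\section{Constructing a Safe Set}
\label{sec:construct}

When the set $B$ of items in a query is not safe, we would like to enlarge it
as little as possible. Tatti shows that there is a unique smallest safe set
containing $B$, by analysing an algorithm that adds items in the order of
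certain rank vectors~\cite[Section~4]{tatti}. The characterisation also gives
this set directly.

\begin{theorem}
\label{thr:min}
Let $B\subseteq A$. For $V\in\F$, let $R_V$ be the union of the components of
$G-V$ that contain no item of $B$. Then
\[
C^*=A-\bigcup_{V\in\F}R_V
\]
is a safe set containing $B$, and it lies inside every safe set containing $B$.
\end{theorem}

Hence one graph search for each itemset, in any order, finds the minimal safe
set. Given $G$, this takes $O(\abs{\F}(K+\abs{E(G)}))$ time.

Removing what lies behind a separator is a known idea, and we claim no novelty
for it. Separators contained in a hyperedge are studied by Malvestuto and
Moscarini~\cite{malvestuto}. The analogous minimal sets for statistical models
are studied by Madigan and Mosurski~\cite{madigan} and by Wang, Guo, and
He~\cite{wang}.

\section{Frequencies of Boolean Formulae}
\label{sec:freqs}

A \emph{query} on $C$ is a real function $f$ of a distribution on $C$. It is
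\emph{conjunctive} if $f(q)=\mean{q}{S_Y}$ for some $Y\subseteq C$. We say that
the projection onto $C$ \emph{preserves} $f$ if, for all frequencies $\theta$,
\[
\inf\set{f(p_C)\mid p\text{ satisfies }\theta}
=\inf\set{f(q)\mid q\text{ satisfies }\theta_C}.
\]
If $C$ is safe, both sides evaluate $f$ on the same set of distributions. If
$C$ is not safe, then by Theorem~\ref{thr:suf} some frontier $Y$ is missing
from $\F$, and by Theorem~\ref{thr:nec} the conjunction of $Y$ is not
preserved. We have proved the following.

\begin{corollary}
\label{cor:query}
For $C\subseteq A$ the following are equivalent:
\begin{enumerate}
\item $C$ is safe;
\item the projection onto $C$ preserves every query;
\item the projection onto $C$ preserves every conjunctive query.
\end{enumerate}
\end{corollary}

The equivalence of the first two statements is Theorems~3 and~4
of~\cite{tatti}. The query used there to expose an unsafe set tests whether its
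argument equals one particular distribution. The third statement shows that the
frequency of an ordinary itemset is enough.

Some of the ingredients above appear in neighbouring problems. Itemset
frequencies were proposed as a substitute for the data by Mannila and
Toivonen~\cite{mannila}. The equality $\theta_{uv}=\theta_u$ says that the
association rule $u\Rightarrow v$ has confidence one~\cite{agrawal}, and
auxiliary items that stand for formulae are used in the study of frequency
satisfiability~\cite{calders}. The frontier condition itself is older than safe
sets: Asmussen and Edwards~\cite{asmussen} showed that it characterises the
collapsibility of a hierarchical log-linear model. Their theorem concerns the
distributions in a model, whereas safeness concerns all distributions with
given frequencies. Our proofs do not rely on any of these results.

\section{Conclusions}
\label{sec:concl}

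We have proved Tatti's characterisation of safe sets with two explicit
constructions. When every frontier is in the family, the discarded components
can be taken from an arbitrary solution. When a frontier is missing, the
discarded items can certify that its conjunction is sometimes true, while a
parity distribution meets all the remaining constraints and makes the
conjunction false.

The results of~\cite{tatti} on optimal values, on maximum entropy, and on the
uniqueness and efficient computation of the minimal safe set follow in a few
lines each. We have not revisited its rank-based algorithm, its results on
junction trees, or its heuristic for restricted safe sets.

\appendix
\section{Appendix}

\subsection{Proof of Theorem~\ref{thr:suf}}
\label{app:suf}

Let $r$ be any distribution on $A$ satisfying $\theta$, and let $q$ be a
distribution on $C$ satisfying $\theta_C$. Let $W_1,\ldots,W_m$ be the
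components of $G-C$ and let $V_1,\ldots,V_m$ be their frontiers. Since
$V_i\in\F_C$, Eq.~\ref{eq:ie} gives $q_{V_i}=r_{V_i}$.

Draw $X_C$ from $q$. Then, independently for each $i$, draw $X_{W_i}$ from
$r(X_{W_i}\mid X_{V_i})$. As $q_{V_i}=r_{V_i}$, we condition only on values of
positive $r$-probability, and the resulting distribution $p$ has
\[
p_C=q\qquad\text{and}\qquad p_{W_i\cup V_i}=r_{W_i\cup V_i}
\quad\text{for each }i.
\]
The items of any $U\in\F$ are pairwise adjacent, so $U$ lies in $C$ or in some
$W_i\cup V_i$. In both cases $\mean{p}{S_U}=\theta_U$. \qed

\subsection{Proof of Theorem~\ref{thr:nec}}
\label{app:nec}

Since $Y\notin\F$, the set $Y$ is not empty. Hence $x$ lies on an edge, and
$\set{x}\in\F$.

Let $r$ be the distribution under which the items of $C$ are independent fair
bits and
\[
X_u=S_Y\qquad\text{for every }u\notin C.
\]
Let $\theta$ be the frequencies of $\F$ under $r$. Let $q$ be uniform on the
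vectors of $\set{0,1}^C$ that have an odd number of zeros in $Y$. Each such
vector has a zero in $Y$, so $\mean{q}{S_Y}=0$.

We first check that $q$ satisfies $\theta_C$. Let $U\in\F_C$. As $\F$ is
antimonotonic and $Y\notin\F$, there is an item $y\in Y-U$. Every assignment to
$C-\set{y}$ has exactly one completion with an odd number of zeros in $Y$. So
$q$, like $r$, is uniform on $C-\set{y}\supseteq U$, and
$\mean{q}{S_U}=\theta_U$.

Now let $p$ satisfy $\theta$, and let $v$ be the successor of $u$ on a path
from $x$ to $C$. Then $u\notin C$, and either $v\notin C$ or $v\in Y$. In both
cases $X_u\leq X_v$ under $r$. Since $u$ and $uv$ belong to $\F$,
\[
p(X_u=1,\,X_v=0)=\theta_u-\theta_{uv}=r(X_u=1,\,X_v=0)=0 .
\]
Every $y\in Y$ is the end of such a path. So, with $p$-probability one, $X_x=1$
implies $X_y=1$ for all $y\in Y$. Therefore
$\mean{p}{S_Y}\geq\theta_x=2^{-\abs{Y}}$. \qed

\subsection{Proof of Theorem~\ref{thr:me}}

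By Theorem~\ref{thr:nec} all frontiers of $C$ are in $\F$. Let $q$ satisfy
$\theta_C$, and build $p$ from $q$ and $r$ as in Section~\ref{app:suf}. Write
$H$ for entropy and put $h=\sum_i H_r(X_{W_i}\mid X_{V_i})$. Then
\[
H(q)+h=H(p)\leq H(r)\leq H(r_C)+h .
\]
The equality is the chain rule for $p$. The first inequality holds because $p$
satisfies $\theta$. The second is the chain rule for $r$, together with the fact
that dropping conditions does not decrease entropy. Hence $H(q)\leq H(r_C)$.
\qed

\subsection{Proof of Theorem~\ref{thr:min}}

We first show that the intersection $C$ of two safe sets $C_1$ and $C_2$ is
safe. The dependency graph of $\F_{C_1}$ is the subgraph of $G$ induced by
$C_1$. A path from $x\in C_1-C$ to $C$ in this subgraph is a path from $x$ to
$C_2$ in $G$. So the frontier of $x$ in the subgraph is a subset of
$\front{x}{C_2}$, which is in $\F$ by Theorem~\ref{thr:nec}. By
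Theorem~\ref{thr:suf}, applied to $\F_{C_1}$, a distribution on $C$ satisfying
$\theta_C$ extends to one on $C_1$ satisfying $\theta_{C_1}$. As $C_1$ is safe,
it extends further to one on $A$ satisfying $\theta$.

For $V\in\F$ the set $A-R_V$ contains $B$. All its frontiers are subsets of
$V$, so it is safe by Theorem~\ref{thr:suf}. Hence the intersection $C^*$ of
these sets is safe and contains $B$.

Finally, let $Z\supseteq B$ be safe and let $x\notin Z$. By
Theorem~\ref{thr:nec}, $V=\front{x}{Z}$ is in $\F$. Every path from $x$ to $Z$
ends in $V$, so the component of $x$ in $G-V$ contains no item of $Z$, and
hence none of $B$. Thus $x\in R_V$ and $x\notin C^*$. This shows that
$C^*\subseteq Z$. \qed

\end{document}
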